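# Bootstrap Consistency Beyond Gaussian Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Santos showed that if an estimator $\hat\theta_n$ is asymptotically Gaussian and can be bootstrapped, then the standard bootstrap is consistent for a directionally differentiable transformation $\phi(\hat\theta_n)$ exactly when $\phi$ is fully differentiable. We remove Gaussianity without adding any moment, density, or Lipschitz condition. For every tight limit law on a Banach space, the bootstrap is consistent if and only if the directional derivative is additive on the support of that law. When the support is a subspace, this is full differentiability. We also bound the error of the bootstrap from below by a measure of nonadditivity, with the best possible universal constant. Finally, we extend the characterization to maps without derivatives and to growing dimension. In that setting, under a Gaussian approximation, consistency forces asymptotic linearity.

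## 1 Introduction

The bootstrap is usually justified in two steps. One shows that it works for an estimator $\hat\theta_n$ satisfying

$$r_n\{\hat\theta_n-\theta_0\}\xrightarrow{L}\mathbb G_0, \tag{1}$$

and then uses differentiability of a map $\phi$ to conclude that it works for $\phi(\hat\theta_n)$. Many parameters in economics, however, involve maps that have only a directional derivative $\phi'_{\theta_0}$. For such maps, Theorem 3.1 of Fang and Santos (2019) shows that full differentiability is also necessary, provided $\mathbb G_0$ is Gaussian and its support is a vector subspace.

Their proof differentiates the Cameron–Martin likelihood ratio between $\mathbb G_0+h$ and $\mathbb G_0$. As their Remark 3.3 observes, it adapts to other laws whose support is a subspace and whose likelihood ratios are smooth along a dense subspace of shifts. But limit laws need not have such likelihood ratios. Estimators of support boundaries have one-sided limits, and rare events produce limits for which no nonzero shift is absolutely continuous.

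Our main result settles the question for every tight $\mathbb G_0$. The standard bootstrap is consistent if and only if

$$\phi'_{\theta_0}(a+b)=\phi'_{\theta_0}(a)+\phi'_{\theta_0}(b)\quad\text{for all }a,b\text{ in the support of }\mathbb G_0. \tag{2}$$

Thus the limit law matters only through its support, and the theorem of Fang and Santos remains true with the Gaussian hypothesis deleted. The proof replaces likelihood ratios with a symmetry: sampling error and resampling error have the same limit law, and they enter the bootstrapped estimator through their sum.

The same argument measures the failure. We define a probability $\pi$ that vanishes exactly when (2) holds, and show that the expected Kolmogorov error of the bootstrap is asymptotically at least $\pi^2/4$. The constant $1/4$ is optimal.

We then dispense with the directional derivative and the limit (1), and let the map and the dimension vary with $n$. For tight statistics, the bootstrap is consistent exactly when a second difference of the map is negligible. If $\hat\theta_n$ is approximately Gaussian, this is equivalent to the statistic and its bootstrap version having a common affine expansion. The textbook sufficient condition for consistency is therefore necessary, in any dimension.

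Besides Fang and Santos (2019), the closest work is Dümbgen (1993). His results reduce consistency to the requirement that the law of $\phi'_{\theta_0}(\mathbb G_0+h)-\phi'_{\theta_0}(h)$ not depend on $h$. We determine all solutions of that distributional equation, which to our knowledge had been solved only by likelihood arguments. Such arguments go back to van der Vaart (1991) and Hirano and Porter (2012). Second order versions for Gaussian limits appear in Chen and Fang (2019) and Bei and Navjeevan (2026). Beran (1997) relates consistency to regularity in smooth parametric models. Mammen (1992) proves that Efron's bootstrap works for a *linear* statistic exactly when a normal approximation does, and our last theorem has a similar message for nonlinear statistics. Sufficient conditions allowing for varying dimension are given by Kojevnikov (2026).

Our key lemma borrows an idea from tomography: a set of the form $\{f_1(y_1)+f_2(y_2)\ge0\}$ is determined by its marginals (Lorentz, 1949; Fishburn et al., 1990; Kemperman, 1990). What we add is its connection to the bootstrap and the quantitative form needed here.

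Section 2 fixes the framework. Section 3 contains the characterization and the error bound, and Section 4 treats maps without derivatives. Proofs are deferred to two appendices.

## 2 Setup and Background

### 2.1 General Setup

Let $\mathbb D$ and $\mathbb E$ be Banach spaces and $\phi:\mathbb D_\phi\subseteq\mathbb D\to\mathbb E$. We write $X=\{X_i\}_{i=1}^n$ for the data, which may be dependent. Weak convergence is as in van der Vaart and Wellner (1996), and probabilities and expectations of nonmeasurable objects are outer ones.

**Assumption 2.1.** *(i) $\theta_0\in\mathbb D_\phi$, and $\hat\theta_n$ is a function of $X$ with values in $\mathbb D_\phi$. (ii) For some $r_n\uparrow\infty$, $\mathbb G_n\equiv r_n\{\hat\theta_n-\theta_0\}\xrightarrow{L}\mathbb G_0$, where $\mathbb G_0$ is a tight Borel element of $\mathbb D$.*

The support of $\mathbb G_0$ is denoted by $\mathbb D_L$. It is closed and separable, and has probability one. Throughout, $\mathbb G_1$ and $\mathbb G_2$ are independent copies of $\mathbb G_0$.

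#### 2.1.1 Examples

We illustrate with three location models whose error laws are known, so that the parametric bootstrap reproduces the law of $\mathbb G_n$ exactly.

**Example 2.1 (Support Boundaries).** Let $X_i\in\mathbf R^k$ be i.i.d., with the coordinates of $X_i-\theta_0$ independent standard exponentials. Take $\hat\theta_n$ to be the coordinatewise minimum and $r_n=n$. Then $\mathbb G_0$ has independent exponential coordinates, and $\mathbb D_L=\mathbf R^k_+$. ∎

**Example 2.2 (Heavy Tails).** Let $X_i-\theta_0\in\mathbf R^k$ be i.i.d. with characteristic function $e^{-\|t\|^\alpha}$, where $1<\alpha<2$. Take $\hat\theta_n$ to be the sample mean and $r_n=n^{1-1/\alpha}$. Then $\mathbb G_0$ is stable with infinite variance, and $\mathbb D_L=\mathbf R^k$. ∎

**Example 2.3 (Rare Jumps).** Let each curve $X_i\in L^2[0,1]$ equal $\theta_0$, except that, independently with probability $1/n$, it has an added standard normal jump at a uniform time. For the sample mean and $r_n=n$, the limit $\mathbb G_0$ is a compound Poisson process. Its support is $L^2[0,1]$ because step functions are dense. Its only atom is at zero, so the law of $\mathbb G_0+h$ is not absolutely continuous with respect to that of $\mathbb G_0$ for any $h\neq0$. ∎

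### 2.2 Differentiability Concepts

**Definition 2.1.** The map $\phi$ is *Hadamard directionally differentiable* at $\theta_0$ tangentially to $\mathbb D_0\subseteq\mathbb D$ if some continuous $\phi'_{\theta_0}:\mathbb D_0\to\mathbb E$ satisfies

$$\frac{\phi(\theta_0+t_nh_n)-\phi(\theta_0)}{t_n}\to\phi'_{\theta_0}(h) \tag{3}$$

whenever $t_n\downarrow0$, $h_n\to h\in\mathbb D_0$, and $\theta_0+t_nh_n\in\mathbb D_\phi$. It is *fully* Hadamard differentiable if $\phi'_{\theta_0}$ is linear and (3) holds for $t_n\to0$ of either sign.

When $\mathbb D_0$ is a subspace, a directionally differentiable map is fully differentiable exactly when its derivative is linear (Fang and Santos, 2019, Proposition 2.1).

**Assumption 2.2.** *(i) $\phi$ is Hadamard directionally differentiable at $\theta_0$ tangentially to $\mathbb D_0$. (ii) $\mathbb D_0$ contains $\mathbb D_L$ and $\mathbb D_L+\mathbb D_L$.*

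Part (ii) ensures that both sides of (2) are defined. If $\mathbb D_L$ is a subspace, it reduces to the usual requirement $\mathbb D_L\subseteq\mathbb D_0$. By the directional Delta method (Shapiro, 1991; Dümbgen, 1993),

$$T_n\equiv r_n\{\phi(\hat\theta_n)-\phi(\theta_0)\}\xrightarrow{L}\phi'_{\theta_0}(\mathbb G_0).$$

## 3 The Bootstrap

### 3.1 Bootstrap Setup

Let $\mathrm{BL}_1(\mathbb D)$ be the real functions on $\mathbb D$ that are bounded by one in absolute value and are 1-Lipschitz. Let $d_{\mathrm{BL}}$ be the largest difference between the integrals of such a function under two laws. For a resampled estimator $\hat\theta_n^*$, put

$$\mathbb G_n^*\equiv r_n\{\hat\theta_n^*-\hat\theta_n\},\qquad T_n^*\equiv r_n\{\phi(\hat\theta_n^*)-\phi(\hat\theta_n)\}.$$

**Assumption 3.1.** *(i) $\hat\theta_n^*$ takes values in $\mathbb D_\phi$ and is a function of $X$ and of weights $W$ independent of $X$. (ii) We have*

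$$\beta_n\equiv\sup_{f\in\mathrm{BL}_1(\mathbb D)}\big|E[f(\mathbb G_n^*)|X]-E[f(\mathbb G_0)]\big|=o_p(1).$$

Here $E[\,\cdot\,|X]$ is the outer expectation over $W$ with the data held fixed. We say that the standard bootstrap is *consistent* if

$$\Delta_n\equiv\sup_{f\in\mathrm{BL}_1(\mathbb E)}\big|E[f(T_n^*)|X]-E[f(\phi'_{\theta_0}(\mathbb G_0))]\big|=o_p(1). \tag{4}$$

Our three assumptions all follow from the hypotheses of Theorem 3.1 in Fang and Santos (2019). We do not need their measurability conditions or their extension of $\phi'_{\theta_0}$ to $\mathbb D$.

### 3.2 Bootstrap Failure

**Theorem 3.1.** *Let Assumptions 2.1, 2.2, and 3.1 hold. The standard bootstrap is consistent if and only if*

$$\phi'_{\theta_0}(a+b)=\phi'_{\theta_0}(a)+\phi'_{\theta_0}(b)\quad\text{for all }a,b\in\mathbb D_L.$$

To see why necessity requires nothing of $\mathbb G_0$, take $\mathbb E=\mathbf R$ and set

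$$Y_1\equiv\phi'_{\theta_0}(\mathbb G_1),\qquad Y_2\equiv\phi'_{\theta_0}(\mathbb G_2),\qquad Z\equiv\phi'_{\theta_0}(\mathbb G_1+\mathbb G_2). \tag{5}$$

Consistency implies that $(Y_1,Z)$ is distributed as $(Y_1,Y_1+Y_2)$. Exchanging $\mathbb G_1$ and $\mathbb G_2$ shows that $(Y_2,Z)$ is distributed as $(Y_2,Y_1+Y_2)$. Hence, for every $c$,

$$E\Big[\big(1\{Y_1+Y_2\le c\}-1\{Z\le c\}\big)\big(\arctan(c-Y_2)-\arctan Y_1\big)\Big]=0.$$

The integrand is bounded and nonnegative, and it is positive when $c$ lies strictly between $Z$ and $Y_1+Y_2$. So $Z=Y_1+Y_2$ almost surely.

For the supports most often met in practice, additivity takes a familiar form.

**Corollary 3.1.** *Let Assumptions 2.1, 2.2, and 3.1 hold.*

*(i) If $\mathbb D_L$ is a vector subspace, the standard bootstrap is consistent if and only if $\phi$ is fully Hadamard differentiable at $\theta_0$ tangentially to $\mathbb D_L$.*

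*(ii) If $\mathbb D_L$ is convex, it is consistent if and only if $\phi'_{\theta_0}$ is affine on $\mathbb D_L$.*

Part (i) is the theorem of Fang and Santos without Gaussianity. Part (ii) covers one-sided limits, as well as Gaussian limits whose support does not contain zero.

The proof of Theorem 3.1 does not use homogeneity of the derivative, so it also applies to statistics that converge at other rates.

**Corollary 3.2.** *Let Assumptions 2.1, 2.2(ii), and 3.1 hold. Suppose that, for some positive $\gamma\ne1$, (3) holds with denominator $t_n^\gamma$ and a continuous limit $\psi:\mathbb D_0\to\mathbb E$. Then the conditional law of $r_n^\gamma\{\phi(\hat\theta_n^*)-\phi(\hat\theta_n)\}$ is consistent for the law of $\psi(\mathbb G_0)$ if and only if $\psi$ vanishes on $\mathbb D_L+\mathbb D_L$. In that case $\psi(\mathbb G_0)=0$ almost surely.*

For $\gamma=2$ and centered Gaussian $\mathbb G_0$, this conclusion is due to Chen and Fang (2019).

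**Remark 3.1.** For general supports, additivity cannot be replaced by linearity. Let $\Gamma(u)\equiv(1,u,u^2)$ and $\mathbb G_0=\Gamma(U)$ with $U$ uniform on $[-1,1]$. Take $\theta_0=0$ and

$$\phi(x_1,x_2,x_3)=\max\{|x_2|,\ |x_1x_3-x_2^2|^{1/2}\}.$$

This map is continuous and positively homogeneous, so it is its own directional derivative at zero. Since $\phi(\Gamma(u))=|u|$ and

$$\phi(\Gamma(u)+\Gamma(v))=\max\{|u+v|,|u-v|\}=|u|+|v|,$$

the bootstrap is consistent. Yet no affine map agrees with $\phi$ on $\mathbb D_L$, because $|u|$ is not a polynomial. ∎

#### 3.2.1 Examples Revisited

**Example 2.1 (cont.)** Let $\theta_0=0$ and $k\ge2$. Neither $\max_j|\theta^{(j)}|$ nor $\sum_j|\theta^{(j)}|$ is differentiable at zero. By Corollary 3.1(ii), the bootstrap fails for the first map and is consistent for the second, which is linear on $\mathbf R_+^k$. ∎

**Examples 2.2 and 2.3 (cont.)** The support is the whole space, so consistency is equivalent to full differentiability. In Example 2.3 there is no likelihood ratio from which to derive this conclusion. ∎

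### 3.3 The Size of the Failure

Let $\mathbb E=\mathbf R$, and consider the Kolmogorov error

$$K_n\equiv\sup_{t\in\mathbf R}\big|P(T_n^*\le t|X)-P(T_n\le t)\big|.$$

In the notation of (5), we measure nonadditivity by

$$\pi\equiv\sup_{c\in\mathbf R}P\big(\text{exactly one of }Z\text{ and }Y_1+Y_2\text{ is at most }c\big).$$

This quantity does not depend on the units of $\phi$, and it is zero exactly when (2) holds.

**Theorem 3.2.** *If Assumptions 2.1, 2.2, and 3.1 hold and $\mathbb E=\mathbf R$, then*

$$\liminf_{n\to\infty}E[K_n]\ge\frac{\pi^2}{4}.$$

*No larger constant can replace $1/4$, even when $\mathbb D=\mathbf R^3$.*

The examples that establish optimality have $\pi\to0$, so the exponent 2 cannot be lowered either.

## 4 Maps Without Derivatives

We now allow the map, the true parameter, and the dimension to change with $n$. Neither $\mathbb G_n$ nor $T_n$ needs to have a limit.

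### 4.1 Array Setup

**Assumption 4.1.** *(i) For each $n$, $\mathbb V_n$ is a finite dimensional normed space, $\theta_n\in\mathbb V_n$, $r_n>0$, and $\phi_n:\mathbb V_n\to\mathbf R$ is Borel. (ii) $\hat\theta_n$ and $\hat\theta_n^*$ are $\mathbb V_n$-valued measurable functions of $X$ and $(X,W)$ respectively, with $W$ independent of $X$. (iii) $T_n-b_n=O_p(1)$ for some constants $b_n$.*

Here $\mathbb G_n,\mathbb G_n^*,T_n,T_n^*$ are defined as before, with $(\phi_n,\theta_n)$ in place of $(\phi,\theta_0)$. The constants $b_n$ accommodate statistics, such as high dimensional maxima, whose location diverges. Let $\mu_n$ be the law of $\mathbb G_n$, and $\mu_n^*$ the law of $\mathbb G_n^*$ given $X$.

**Assumption 4.2.** *$d(\mu_n^*,\mu_n)=o_p(1)$, where either (a) $d=d_{\mathrm{BL}}$ and all $\phi_n$ are $M$-Lipschitz for a fixed $M$, or (b) $d$ is the total variation distance.*

Case (b) places no continuity requirement on $\phi_n$. In this section, the bootstrap is *consistent* if the $d_{\mathrm{BL}}$ distance between the law of $T_n^*$ given $X$ and the law of $T_n$ is $o_p(1)$.

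### 4.2 Theoretical Results

**Theorem 4.1.** *Under Assumptions 4.1 and 4.2, the standard bootstrap is consistent if and only if*

$$r_n\{\phi_n(\hat\theta_n^*)-\phi_n(\hat\theta_n)\}=r_n\{\phi_n(\theta_n+\hat\theta_n^*-\hat\theta_n)-\phi_n(\theta_n)\}+o_p(1). \tag{6}$$

The right side of (6) is the statistic one would simulate if $\theta_n$ were known. The bootstrap can therefore match this infeasible statistic in distribution only by matching it draw by draw.

A Gaussian approximation turns (6) into asymptotic linearity.

**Theorem 4.2.** *Let Assumptions 4.1 and 4.2 hold, and suppose $d(\mu_n,\nu_n)\to0$ for Gaussian laws $\nu_n$ on $\mathbb V_n$. The standard bootstrap is consistent if and only if there are nonrandom affine maps $A_n:\mathbb V_n\to\mathbf R$, which are $M$-Lipschitz in case (a), such that*

$$T_n=A_n(\mathbb G_n)+o_p(1)\qquad\text{and}\qquad T_n^*=A_n(\mathbb G_n^*)+o_p(1). \tag{7}$$

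*In that case, every subsequential limit law of $T_n-b_n$ is normal, possibly with zero variance.*

Corollary 3.1 of Fang and Santos (2019) identifies a non-Gaussian limit of $T_n$ as a symptom of bootstrap failure. Theorem 4.2 shows that this diagnostic needs neither a derivative nor a fixed parameter space.

**Example 4.1 (Gaussian Shifts).** Let $\hat\theta_n\sim N(\theta_n,\Sigma_n)$ with $\Sigma_n$ known and of any dimension, and draw $\hat\theta_n^*\sim N(\hat\theta_n,\Sigma_n)$. Then $\mu_n^*=\mu_n=\nu_n$, so case (b) applies. Whatever the measurable maps $\phi_n$, the standard bootstrap cannot reproduce a Gumbel, Tracy–Widom, or chi-squared limit. This does not concern procedures that simulate a functional of $\mathbb G_n^*$ directly. ∎

**Example 4.2 (An Oscillating Slope).** Apply Efron's bootstrap to the mean of i.i.d. scalars with mean zero and finite variance. Let $\phi(\theta)=\theta\sin(\log\log(e+1/|\theta|))$, with $\phi(0)=0$. This map is 2-Lipschitz and has no directional derivative at zero. Uniformly on bounded sets, however,

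$$\sqrt n\,\phi(h/\sqrt n)=h\sin(\log\log(e+\sqrt n))+o(1).$$

So (7) holds and the bootstrap is consistent. Conditions (6) and (7) therefore cannot be replaced by differentiability. ∎

## 5 Conclusion

Given a valid bootstrap for $\hat\theta_n$, the standard bootstrap for $\phi(\hat\theta_n)$ is consistent exactly when $\phi$ is asymptotically additive over independent estimation errors. For directionally differentiable maps, this can be checked from the derivative and the support of the limit law alone. The equivalence with full differentiability comes from the support being a subspace and does not depend on the law being Gaussian.

## Appendix A – Proof of Main Results

We treat Theorem 3.1 and Corollary 3.2 together. Fix $\gamma>0$, scale $T_n$ and $T_n^*$ by $r_n^\gamma$ instead of $r_n$, and use $\psi$ in (4), with $\psi=\phi'_{\theta_0}$ when $\gamma=1$. We use the following notation.

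- $Q$ is the law of $\psi(\mathbb G_0)$. For $h\in\mathbb D_L$, $Q_h$ is the law of $\psi(h+\mathbb G_0)-\psi(h)$.
- $P_*$ is inner probability, and $\overset{d}{=}$ is equality in law.
- For $h\in\mathbb D_L$, an *$h$-sequence* is a sequence of realized samples $x_n$, indexed by an infinite set of sample sizes, with $\mathbb G_n(x_n)\to h$ and $\beta_n(x_n)\to0$.

Besides the Portmanteau theorem, we use two facts from van der Vaart and Wellner (1996). Neither requires the maps $V_n$ below to be measurable.

**(F1)** (Section 1.12.) If $V$ is Borel and separable, then $V_n\xrightarrow{L}V$ if and only if $\sup_{f\in\mathrm{BL}_1}|E[f(V_n)]-E[f(V)]|\to0$.

**(F2)** (Theorem 1.11.1.) Suppose $g_n(h_n)\to g(h)$, along any subsequence, whenever $h_n\in\mathbb D_n$ and $h_n\to h\in\mathbb D_0$. If $V_n\in\mathbb D_n$ and $V_n\xrightarrow{L}V$ for a separable Borel $V\in\mathbb D_0$, then $g_n(V_n)\xrightarrow{L}g(V)$.

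**Proof of Theorem 3.1.** *Step 1.* We show that consistency is equivalent to

$$Q_h=Q\quad\text{for all }h\in\mathbb D_L. \tag{A.1}$$

This is the criterion of Dümbgen (1993) and of Fang and Santos (2019, Theorem A.1). We prove it because our assumptions are weaker than those of the latter.

Let $\delta(h)\equiv d_{\mathrm{BL}}(Q_h,Q)$. It is continuous on $\mathbb D_L$ by continuity of $\psi$ and dominated convergence. By Lemma A.2(i) and (F1), $\Delta_n(x_n)\to\delta(h)$ along every $h$-sequence.

If $\delta\equiv0$, Lemma A.3 applied to $-\Delta_n$ gives $P_*(\Delta_n<\epsilon)\to1$ for every $\epsilon>0$, which is consistency. If instead $\delta(h)>u>0$ for some $h\in\mathbb D_L$, then $P(\delta(\mathbb G_0)>u)>0$ by the definition of the support. Lemma A.3 applied to $\Delta_n$ then gives $\liminf_nP_*(\Delta_n>u)>0$, so consistency fails.

*Step 2.* Additivity on $\mathbb D_L$ immediately gives (A.1). Conversely, assume (A.1), fix a continuous linear functional $e^*$ on $\mathbb E$, and set

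$$Y_j=e^*(\psi(\mathbb G_j)),\qquad Z=e^*(\psi(\mathbb G_1+\mathbb G_2)).$$

By (A.1), the law of $Z-Y_1$ given $\mathbb G_1$ is the law of $Y_2$. Hence $(Y_1,Z)\overset{d}{=}(Y_1,Y_1+Y_2)$. Conditioning on $\mathbb G_2$ instead gives $(Y_2,Z)\overset{d}{=}(Y_2,Y_1+Y_2)$. By Lemma A.1, $Z=Y_1+Y_2$ almost surely.

The continuous function $(a,b)\mapsto e^*(\psi(a+b)-\psi(a)-\psi(b))$ therefore vanishes on $\mathbb D_L\times\mathbb D_L$, the support of $(\mathbb G_1,\mathbb G_2)$. Since continuous linear functionals separate the points of $\mathbb E$, the map $\psi$ is additive on $\mathbb D_L$. ∎

**Proof of Corollary 3.1.** A continuous additive map on a real vector subspace is linear. Part (i) thus follows from Theorem 3.1 and the equivalence stated after Definition 2.1, the derivative being unique on $\mathbb D_L$ by Lemma A.2(ii).

For part (ii), convexity and Lemma A.2(ii) give $\psi(a+b)=2\psi((a+b)/2)$ for $a,b\in\mathbb D_L$. Additivity therefore means that $\psi$ preserves midpoints. For a continuous map on a convex set, this is equivalent to being affine. ∎

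**Proof of Corollary 3.2.** By the proof of Theorem 3.1, consistency is equivalent to additivity of $\psi$ on $\mathbb D_L$. Additivity and Lemma A.2(ii) give $2\psi(a)=\psi(2a)=2^\gamma\psi(a)$. So $\psi$ vanishes on $\mathbb D_L$, and hence on $\mathbb D_L+\mathbb D_L$. Conversely, if $\psi$ vanishes on $\mathbb D_L+\mathbb D_L$, then $\psi(a)=2^{-\gamma}\psi(2a)=0$ on $\mathbb D_L$, and additivity holds. ∎

**Proof of Theorem 3.2.** *The bound.* Let $F$ and $F_h$ be the distribution functions of $Q$ and $Q_h$, and put $\kappa(h)\equiv\sup_t|F_h(t)-F(t)|$. By right continuity the supremum can be taken over any dense set, so $\kappa$ is Borel.

Apply Lemma A.2(i) at the common continuity points of $F$ and $F_h$. This gives $\liminf K_n(x_n)\ge\kappa(h)$ along every $h$-sequence. By Lemma A.3 and Fatou's lemma,

$$\liminf_nE[K_n]\ge\liminf_n\int_0^1P_*(K_n>u)\,du\ge E[\kappa(\mathbb G_0)].$$

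For $J_c$ as in Lemma A.1 and $j=1,2$,

$$E[J_c|\mathbb G_j]=F(c-Y_j)-F_{\mathbb G_j}(c-Y_j).$$

Jensen's inequality gives $E|E[J_c|Y_j]|\le E[\kappa(\mathbb G_0)]$. Since $\pi=\sup_cE|J_c|$, Lemma A.1 yields $\pi^2\le4E[\kappa(\mathbb G_0)]$.

*Optimality.* Fix $\tau\in(0,1/2)$ and let $B\equiv\{(u,v)\in[0,1]^2:|u+v-1|<\tau\}$. This band has area $2\tau-\tau^2$. Define $R_0(u,v)=2-u-v$ on $B$, and $R_0(u,v)=u+v$ elsewhere. Almost everywhere on $B$, exactly one of $R_0(u,v)$ and $u+v$ is at most 1.

Let $V$ be uniform on $[0,1]$. Reflection about 1 preserves Lebesgue measure on intervals centered at 1. For $u\in[\tau,1-\tau]$, it follows that $R_0(u,V)\overset{d}{=}u+V$. For $u<\tau$, the two laws differ only in that the mass $\tau-u$ on $(1-\tau,1-u)$ has been moved. The case $u>1-\tau$ is symmetric. Thus the Kolmogorov distance between the two laws, integrated over $u$, is at most $2\int_0^\tau(\tau-u)\,du=\tau^2$.

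We next realize this construction, up to a set of area $\epsilon$, within our assumptions. Choose a continuous symmetric $\chi:[0,1]^2\to[0,1]$ that vanishes off $B$ and on the diagonal, and equals one on $B$ outside a set of area $\epsilon$. Put

$$R(u,v)=u+v+2(1-u-v)\chi(u,v).$$

With $\Gamma(u)=(1,u,u^2)$, the map $(u,v)\mapsto\Gamma(u)+\Gamma(v)$ is continuous and injective on the compact triangle $0\le u\le v\le1$. By Tietze's theorem, some bounded continuous $q$ on the plane $\{x_1=2\}$ satisfies $q(\Gamma(u)+\Gamma(v))=R(u,v)$.

Define $\phi(x)=(x_1/2)\,q(2x/x_1)$ for $x_1>0$, and $\phi(x)=0$ otherwise. This map is continuous and positively homogeneous, so it is its own directional derivative at $\theta_0=0$. Also, $\phi(\Gamma(u))=R(u,u)/2=u$.

Let $X_1$ and $W_1$ be independent uniforms on $[0,1]$, and take

$$r_n=n,\qquad\hat\theta_n=\Gamma(X_1)/n,\qquad\hat\theta_n^*=\hat\theta_n+\Gamma(W_1)/n.$$

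All assumptions hold, with $T_n=X_1$ and $T_n^*=R(X_1,W_1)-X_1$. Since $R=R_0$ outside a set of area at most $\epsilon$,

$$E[K_n]\le\tau^2+\epsilon,\qquad 2\tau-\tau^2-\epsilon\le\pi\le2\tau.$$

Taking $\epsilon=\tau^3$ and letting $\tau\downarrow0$ shows that $1/4$ cannot be increased. ∎

**Lemma A.1.** *Let $Y_1,Y_2,Z$ be real random variables with $Y_1$ and $Y_2$ independent. For $c\in\mathbf R$, let $J_c\equiv1\{Y_1+Y_2\le c\}-1\{Z\le c\}$. Then*

$$(E|J_c|)^2\le2E\big|E[J_c|Y_1]\big|+2E\big|E[J_c|Y_2]\big|. \tag{A.2}$$

*In particular, if $(Y_j,Z)\overset{d}{=}(Y_j,Y_1+Y_2)$ for $j=1,2$, then $Z=Y_1+Y_2$ almost surely.*

**Proof.** Let $F$ be the distribution function of $Y_1$, and let $V$ be uniform on $[0,1]$ and independent of $(Y_1,Y_2,Z)$. The randomized probability integral transform

$$U\equiv F(Y_1-)+V\{F(Y_1)-F(Y_1-)\}$$

is uniform on $[0,1]$ (Rüschendorf, 2009) and independent of $Y_2$. Set $H\equiv F(c-Y_2)-U$.

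If $Y_1+Y_2\le c$, then $J_c\ge0$ and $U\le F(Y_1)\le F(c-Y_2)$. Otherwise, $J_c\le0$ and $U\ge F(Y_1-)\ge F(c-Y_2)$. In both cases $J_cH=|J_c||H|$.

Conditioning on $Y_2$ shows that $P(|H|\le w)\le2w$. With $p\equiv E|J_c|=P(|J_c|=1)$, we obtain

$$E[J_cH]=\int_0^\infty P(|J_c|=1,\,|H|>w)\,dw\ge\int_0^{p/2}(p-2w)\,dw=\frac{p^2}{4}.$$

On the other hand, $H=\{F(c-Y_2)-\tfrac12\}-\{U-\tfrac12\}$. The first term is a function of $Y_2$, the second is a function of $(Y_1,V)$, and both are bounded by $\tfrac12$ in absolute value. Since $E[J_c|Y_1,V]=E[J_c|Y_1]$,

$$E[J_cH]\le\tfrac12E\big|E[J_c|Y_2]\big|+\tfrac12E\big|E[J_c|Y_1]\big|.$$

This proves (A.2). Under the final hypothesis, the right side of (A.2) is zero for every $c$. Almost surely, then, $J_c=0$ for all rational $c$, which forces $Z=Y_1+Y_2$. ∎

**Lemma A.2.** *Under the assumptions of Theorem 3.1 or Corollary 3.2:*

*(i) $T_n\xrightarrow{L}Q$. Along any $h$-sequence, $T_n^*$, viewed as a function of $W$, converges in law to $Q_h$.*

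*(ii) For $h\in\mathbb D_L$, the value $\psi(h)$ is determined by $\phi$, and $\psi(2h)=2^\gamma\psi(h)$.*

**Proof.** On $\mathbb D_n\equiv r_n(\mathbb D_\phi-\theta_0)$, define $g_n(h)\equiv r_n^\gamma\{\phi(\theta_0+h/r_n)-\phi(\theta_0)\}$. These maps satisfy the hypothesis of (F2) with $g=\psi$, and

$$T_n=g_n(\mathbb G_n),\qquad T_n^*=g_n(\mathbb G_n+\mathbb G_n^*)-g_n(\mathbb G_n). \tag{A.3}$$

The first claim follows from (F2). Along an $h$-sequence, (F1) gives $\mathbb G_n^*\xrightarrow{L}\mathbb G_0$ as a function of $W$. Hence $\mathbb G_n(x_n)+\mathbb G_n^*$, which lies in $\mathbb D_n$, converges in law to $h+\mathbb G_0$, which lies in $\mathbb D_0$. Since also $g_n(\mathbb G_n(x_n))\to\psi(h)$, (F2) and (A.3) complete part (i).

For part (ii), the Portmanteau theorem implies that every open ball around $h$ meets $\mathbb D_n$ for all large $n$. So there are $h_n\in\mathbb D_n$ with $h_n\to h$, and $\psi(h)=\lim g_n(h_n)$. Using the step $1/(2r_n)$ and the direction $2h_n$ in the definition of $\psi$ gives $\psi(2h)=\lim2^\gamma g_n(h_n)$. ∎

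**Lemma A.3.** *Let Assumptions 2.1 and 3.1 hold. Let $S_n$ be real functions of the data, and let $s:\mathbb D_L\to\mathbf R$ be Borel. Suppose that $\liminf S_n(x_n)\ge s(h)$ for every $h\in\mathbb D_L$ and every $h$-sequence. Then, for all $u\in\mathbf R$,*

$$\liminf_nP_*(S_n>u)\ge P(s(\mathbb G_0)>u).$$

**Proof.** Let $C$ be a nonempty compact subset of $\{h\in\mathbb D_L:s(h)>u\}$. We claim there is an integer $j$ such that, for $n\ge j$, the conditions $\mathrm{dist}(\mathbb G_n,C)<1/j$ and $\beta_n<1/j$ imply $S_n>u$. If not, choose a violating sample for each $j$. By compactness, a subsequence of these samples is an $h$-sequence for some $h\in C$. Along it $S_n\le u<s(h)$, a contradiction.

For $n\ge j$, therefore,

$$P_*(S_n>u)\ge P_*(\mathrm{dist}(\mathbb G_n,C)<1/j)-P(\beta_n\ge1/j).$$

By the Portmanteau theorem and Assumption 3.1, the lower limit of the right side is at least $P(\mathbb G_0\in C)$. A tight Borel law on a metric space is inner regular with respect to compact sets, so taking the supremum over $C$ finishes the proof. ∎

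## Appendix B – Results for Section 4

Here $g_n(h)\equiv r_n\{\phi_n(\theta_n+h/r_n)-\phi_n(\theta_n)\}$, so (A.3) holds. In case (a), $g_n$ is $M$-Lipschitz. We call a sequence of Borel functions $F_n:\mathbb V_n\times\mathbb V_n\to\mathbf R$ *admissible* if it is uniformly bounded and, in case (a), also uniformly Lipschitz in each argument.

**Proof of Theorem 4.1.** Condition (6) says that $T_n^*=g_n(\mathbb G_n^*)+o_p(1)$, so it is sufficient by Lemma B.1(ii).

For necessity, assume consistency and define

$$Y_{1n}=g_n(\mathbb G_n)-b_n,\qquad Y_{2n}=g_n(\mathbb G_n^*)-b_n,\qquad Z_n=g_n(\mathbb G_n+\mathbb G_n^*)-2b_n.$$

The sequence $Y_{1n}$ is tight. The laws of $Y_{2n}$ and of $Z_n-Y_{1n}=T_n^*-b_n$ are within $o(1)$ of its law in $d_{\mathrm{BL}}$, by Assumption 4.2 and consistency respectively. So the triple $(Y_{1n},Y_{2n},Z_n)$ is tight. Let $(Y_1,Y_2,Z)$ be any subsequential limit.

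A bounded Lipschitz function of the triple is an admissible function of $(\mathbb G_n,\mathbb G_n^*)$. By Lemma B.1(i), the limit is unchanged when that pair is replaced by two independent draws from $\mu_n$. Consequently $Y_1$ and $Y_2$ are i.i.d., and

$$(Y_1,Y_2,Z)\overset{d}{=}(Y_2,Y_1,Z). \tag{B.1}$$

For $f_1,f_2\in\mathrm{BL}_1(\mathbf R)$, conditioning on $X$ and using consistency gives

$$E[f_1(T_n-b_n)f_2(T_n^*-b_n)]=E[f_1(T_n-b_n)]\,E[f_2(T_n-b_n)]+o(1).$$

Hence $(Y_1,Z-Y_1)\overset{d}{=}(Y_1,Y_2)$. By (B.1), also $(Y_2,Z-Y_2)\overset{d}{=}(Y_2,Y_1)$. Lemma A.1 yields $Z=Y_1+Y_2$ almost surely. Since the subsequential limit was arbitrary, $Z_n-Y_{1n}-Y_{2n}=o_p(1)$, which is (6). ∎

**Proof of Theorem 4.2.** Sufficiency of (7) is Lemma B.1(ii). Now assume consistency. Write $\nu_n$ as the law of $m_n+B_n\xi$, where $B_n$ is linear and injective and $\xi$ is a standard normal vector whose dimension may depend on $n$. Define

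$$f_n(z)\equiv g_n(m_n+B_nz)-b_n,\qquad\rho_n\equiv\inf_A\int\min\{|g_n-A|,1\}\,d\nu_n.$$

The infimum is over affine maps, required to be $M$-Lipschitz in case (a). By Lemma B.1(i), $f_n(\xi)$ and $T_n-b_n$ have the same subsequential limit laws, and both sequences are tight.

We will show that every subsequence has a further subsequence along which $f_n(\xi)$ has a normal limit and $\rho_n\to0$. This proves the last claim of the theorem and shows that $\rho_n\to0$ along the whole sequence. Choose $A_n$ within $1/n$ of the infimum. Lemma B.1(i) then shows that $g_n-A_n$ is $o_p(1)$ at both $\mathbb G_n$ and $\mathbb G_n^*$, and (7) follows from Theorem 4.1.

*Step 1: Two identities.* Apply Theorem 4.1 and Lemma B.1(i) to the admissible functions $\min\{|g_n(a+b)-g_n(a)-g_n(b)|,1\}$. For independent standard normal $\xi$ and $\xi'$, we get

$$f_n(\xi)+f_n(\xi')=g_n(2m_n+B_n(\xi+\xi'))-2b_n+o_p(1). \tag{B.2}$$

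Let $\xi_1,\dots,\xi_4$ be independent copies of $\xi$, and put $\zeta_\pm\equiv\{\xi_1+\xi_2\pm(\xi_3+\xi_4)\}/2$. Then $\zeta_+$ and $\zeta_-$ are independent standard normal vectors, with $\zeta_++\zeta_-=\xi_1+\xi_2$ and $\zeta_+-\zeta_-=\xi_3+\xi_4$. The leading term on the right of (B.2) depends only on the sum of the pair. Therefore

$$f_n(\xi_1)+f_n(\xi_2)=f_n(\zeta_+)+f_n(\zeta_-)+o_p(1), \tag{B.3}$$

$$f_n(\xi_3)+f_n(\xi_4)=f_n(\zeta_+)+f_n(-\zeta_-)+o_p(1). \tag{B.4}$$

Both identities remain valid when every argument is negated.

*Step 2: Normality.* Let $e_n(z)\equiv f_n(z)+f_n(-z)$. By tightness, pass to a subsequence along which $f_n(\xi)\xrightarrow{L}Y$ and $e_n(\xi)\xrightarrow{L}S$. Adding each of (B.3) and (B.4) to its negated version, and comparing the results, gives

$$e_n(\xi_1)+e_n(\xi_2)-e_n(\xi_3)-e_n(\xi_4)=o_p(1).$$

By independence, $|E[e^{itS}]|^4=1$ for all $t$. So $S$ is a constant, say $2a$. Adding (B.3) and (B.4) now gives

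$$\sum_{j=1}^4f_n(\xi_j)=2f_n(\zeta_+)+2a+o_p(1).$$

The characteristic function $\varphi$ of $Y-a$ therefore satisfies $\varphi(2t)=\varphi(t)^4$.

This is a form of the equation by which Pólya (1923) characterized the normal law, and we recall the short argument. Choose $t\ne0$ with $\varphi(t)\ne0$. For every $k$,

$$4^k\{1-|\varphi(2^{-k}t)|^2\}=4^k\{1-|\varphi(t)|^{2/4^k}\}\le-\log|\varphi(t)|^2.$$

Fatou's lemma shows that the symmetrization of $Y$, and hence $Y$ itself, has finite variance. The equation then forces $E[Y-a]=0$. It also shows that $Y-a$ is distributed as $2^{-k}$ times a sum of $4^k$ independent copies of itself. By the central limit theorem, $Y$ is normal.

*Step 3: Linearity.* Since $E[Y^2]<\infty$, we can choose $\lambda_n\to\infty$ so slowly that $\bar f_n\equiv\max\{-\lambda_n,\min\{f_n,\lambda_n\}\}$ satisfies $E[\bar f_n(\xi)^2]\to E[Y^2]$. Then $P(\bar f_n(\xi)\ne f_n(\xi))\to0$, and $\bar f_n(\xi)^2$ is uniformly integrable. It follows that (B.3) holds for $\bar f_n$ in mean square.

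Expand $\bar f_n$ in Hermite polynomials, and let $\sigma_{n,j}^2$ be the squared norm of its component of total degree $j$. By Mehler's formula (see Janson, 1997), jointly Gaussian standard normal vectors $\xi,\zeta$ with cross covariance $I/2$ satisfy

$$\mathrm{Cov}(\bar f_n(\xi),\bar f_n(\zeta))=\sum_{j\ge1}2^{-j}\sigma_{n,j}^2.$$

Each of $\xi_1,\xi_2$ has cross covariance $I/2$ with each of $\zeta_+,\zeta_-$. Thus

$$E\big[\{\bar f_n(\xi_1)+\bar f_n(\xi_2)-\bar f_n(\zeta_+)-\bar f_n(\zeta_-)\}^2\big]=\sum_{j\ge1}(4-2^{3-j})\sigma_{n,j}^2\ge2\sum_{j\ge2}\sigma_{n,j}^2.$$

The left side tends to zero. With $\alpha_n\equiv E[\bar f_n(\xi)]$ and $w_n\equiv E[\xi\bar f_n(\xi)]$, we conclude that

$$f_n(\xi)=\alpha_n+w_n^\top\xi+o_p(1).$$

Define a linear functional on the range of $B_n$ by $\ell_n(B_nz)=w_n^\top z$. In case (a),

$$|w_n^\top z|=\Big|\frac{d}{dt}E[\bar f_n(\xi+tz)]\Big|_{t=0}\Big|\le M\|B_nz\|.$$

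Extend $\ell_n$ to $\mathbb V_n$ without increasing its norm, by the Hahn–Banach theorem. The affine map $h\mapsto b_n+\alpha_n+\ell_n(h-m_n)$ then shows that $\rho_n\to0$ along the subsequence. ∎

**Lemma B.1.** *Let Assumptions 4.1 and 4.2 hold.*

*(i) If $F_n$ is admissible and $\nu_n$ are any laws with $d(\mu_n,\nu_n)\to0$, including $\nu_n=\mu_n$, then*

$$E[F_n(\mathbb G_n,\mathbb G_n^*)]-\int F_n\,d(\nu_n\otimes\nu_n)\to0.$$

*(ii) Suppose $T_n=u_n(\mathbb G_n)+o_p(1)$ and $T_n^*=u_n(\mathbb G_n^*)+o_p(1)$ for nonrandom Borel maps $u_n$, which are $M$-Lipschitz in case (a). Then the bootstrap is consistent.*

**Proof.** For part (i), condition on $X$ and replace $\mu_n^*$ by $\mu_n$. Then replace $\mu_n$ by $\nu_n$ in one argument at a time. By admissibility, the total change is at most a constant multiple of $E[d(\mu_n^*,\mu_n)]+d(\mu_n,\nu_n)$. This tends to zero because $d$ is bounded.

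For part (ii), the $d_{\mathrm{BL}}$ distance between the conditional law of $T_n^*$ and the law of $T_n$ is at most

$$E[\min\{|T_n^*-u_n(\mathbb G_n^*)|,2\}\,|X]+C\,d(\mu_n^*,\mu_n)+E[\min\{|T_n-u_n(\mathbb G_n)|,2\}]$$

for a constant $C$. Each term is $o_p(1)$. ∎
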